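\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SO{SO}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\DD{\mathcal{D}}
\newcommand\Kf{\mathcal{K}^{\mathrm{form}}}
\newcommand\Ks{\mathcal{K}^{\mathrm{form}}_s}
\newcommand\Gu{G^{\uparrow}}
\newcommand\Gd{G^{\downarrow}}
\newcommand\Lu{L_+^{\uparrow}}
\newcommand\Ld{L_+^{\downarrow}}
\newcommand\eps{\varepsilon}

\title{The CPT Theorem from a Single Real Boost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Motivation}\label{intro}

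In its Lagrangian form, the CPT theorem asserts that a Hermitian, Lorentz-invariant field theory with the usual connection between spin and statistics is unchanged by the combined reversal of charge, parity and time. \citet{GT} proved a precise and very general version. It covers fields of arbitrary spin, every indefinite signature in dimension at least three, and systems of field equations as well as Lagrangians. We give a short proof of their theorem, for the same transformations and with no extra hypotheses.

What is there to simplify? The familiar proofs are of two kinds. The first, due to \citet{Pauli} and \citet{Luders}, counts signs attached to the indices of the fields. It is elementary, but it depends on the classification of representations in four dimensions. The second, which goes back to \citet{Bell} and, in the axiomatic setting, to \citet{Jost}, passes to complex Lorentz transformations. This is the route of Greaves and Thomas. Its most economical version uses a boost of rapidity $i\pi$, or equivalently a Euclidean half-turn; see \citet{Mannheim}, \citet[\S5.1]{Witten} and \citet{SSZ}. \citet{GTW}, working mainly with integer spin, emphasise that one family of boosts is enough.

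Even in this version, the full theorem takes four steps. (a) Invariance is continued from real to complex transformations. (b) The complex transformation is shown to send real spinors to imaginary ones, and is corrected by a factor of $i$. (c) These factors are compared with the sign that comes from reversing a product of fermions. (d) A factor of $i$ is left over on terms with an odd number of fermions, and is removed by a separate argument using the rotation through $2\pi$.

We keep a counterpart of (b) and replace the other three steps. The resulting proof has these features.

(1) We grade formulae by their \emph{weight} $k$, twice their eigenvalue under a boost generator. The `strong reflection' that underlies CPT turns out to be multiplication by $(-1)^{k(k-1)/2}$. This sign depends on the weight alone, so we never count fermions, and nothing is left over.

(2) Any function of the weight agrees, on a given formula, with a polynomial in one real boost. So the strong reflection of a formula is \emph{a finite real affine combination of its boosts}, and invariance follows with no continuation.

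(3) The only representation theory required is that weights are integers, even for tensors and odd for spinors. We derive this from one similarity of complex matrices. The complex Lorentz group serves only to state the theorem as Greaves and Thomas do, and to check that our signs are theirs.

(4) The argument also applies to \emph{real} affine spaces of formulae, for which step (a) is false (Remark \ref{real}).

The ingredients are old. Our sign count is in the spirit of Pauli's, with boost weight in place of dotted and undotted indices. The fact about weights is standard $\mathfrak{sl}_2$ theory, and our proof of it is Wick rotation in matrix form. The sign itself is the usual reversal sign of an exterior algebra; as a function of conformal weight, it also occurs with the PCT operator of a vertex operator superalgebra, in the form $(-1)^{2L_0^2+L_0}$ \citep[see, e.g.,][]{CGH}. Our contribution is the combination of (1) and (2), which we have not seen used to prove the CPT theorem.

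Section \ref{setup} fixes the framework, and section \ref{overview} previews the result. Section \ref{weights} introduces weights. Section \ref{tensors} treats tensor fields as a warm-up, and section \ref{spinors} proves the main theorems. Section \ref{conclusions} concludes. Appendix \ref{background} records the standard facts behind the definitions, and Appendix \ref{proofs} contains two short computations. No result of Greaves and Thomas is assumed.

\section{Field Theories and Their Symmetries}\label{setup}

The definitions in this section are those of \citet{GT}, in lighter notation.\footnote{Our $\Gu$, $\Gd$ and $\sigma$ are their $\tilde L_+^\uparrow$, ${}^b\!\tilde L_+^\downarrow$ and $[\rho'\omega']$. Like theirs, our theorems concern formal field theories; see their section 2 for the relation to classical and quantum ones.}

\subsection{The groups}
Let $M$ be a real vector space of finite dimension at least $3$, with a non-degenerate indefinite inner product $\eta$. The group $\SO(M)$ consists of its identity component $\Lu$ and one other component $\Ld$. Let $\omega\colon\widehat L\to\SO(M^\CC)$ be the universal cover of the complex special orthogonal group. Its kernel is a central subgroup $\{1,\tau\}$, where $\tau$ is the lift of a rotation through $2\pi$. Adjoin to $\widehat L$ a central element $I$ with $I^2=\tau$ and $\omega(I)=1$, and put
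$$\Gu=\{h\in\widehat L\mid\omega(h)\in\Lu\},\qquad
\Gd=\{Ih\mid h\in\widehat L,\ \omega(h)\in\Ld\}.$$
Then $G=\Gu\cup\Gd$ is a double cover of $\SO(M)$.

Fields take values in a finite-dimensional real vector space $V$, carrying a smooth representation $\rho$ of $\Gu$. We split $V=V_0\oplus V_1$ into tensors and spinors, with $\rho(\tau)=(-1)^n$ on $V_n$. Let $\rho^\CC$ be the holomorphic representation of $\widehat L$ on $V^\CC$ that extends $\rho$. We extend $\rho$ to a representation $\rho'$ of $G$ by
\begin{equation}\label{extension}
\rho'(Ih)v=i^n\rho^\CC(h)v\qquad(Ih\in\Gd,\ v\in V_n)
\end{equation}
(see \ref{bg-reps}). At first sight $\rho'$ acts only on $V^\CC$; Lemma \ref{signs} will show that it preserves $V$.

\subsection{Formal field theories}
Let $W=\Hom_\RR(V,\CC)=W_0\oplus W_1$, where $W_n=\Hom_\RR(V_n,\CC)$, and let $TM$ be the tensor algebra of $M$. For $\lambda\in W$ and $\xi_1,\dots,\xi_m\in M$, the \emph{field symbol}
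$$\Phi^\lambda_{\xi_1\cdots\xi_m}=\lambda\otimes(\xi_1\cdots\xi_m)\in W\otimes_\RR TM$$
stands for $\partial_{\xi_1}\cdots\partial_{\xi_m}(\lambda\circ\Phi)$. It has \emph{parity} $n$ if $\lambda\in W_n$. The algebra $\Kf$ of \emph{formulae} is the free complex algebra on the complex vector space $W\otimes_\RR TM$. The spin-statistics connection is expressed by the relations
\begin{equation}\label{super}
xy=(-1)^{nn'}yx\qquad\text{for field symbols $x,y$ of parities $n,n'$,}
\end{equation}
which define a quotient algebra $\Ks$.

\begin{definition}
A \emph{formal field theory} is a complex affine subspace $\DD$ of $\Kf$, that is, a subset closed under finite complex linear combinations whose coefficients sum to $1$. It is \emph{supercommutative} if it is the preimage of a complex affine subspace of $\Ks$.
\end{definition}

For instance, $\DD$ might be the span of some field equations, or the set of all formulae for one Lagrangian density.

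\subsection{Transformations of formulae}
Each $g\in G$ acts on $\Kf$ by the complex-linear algebra automorphism $\sigma(g)$ with
$$\sigma(g)\Phi^\lambda_{\xi_1\cdots\xi_m}
=\Phi^{\lambda\circ\rho'(g)^{-1}}_{\omega(g)\xi_1\cdots\omega(g)\xi_m}.$$
Let $S$ be the complex-linear map that reverses every product of field symbols. It commutes with each $\sigma(g)$. For $g\in\Gd$ we call $S\sigma(g)$ a \emph{strong reflection}. Both $S$ and $\sigma(g)$ preserve the ideal defined by \eqref{super}, so the invariance of a supercommutative theory under these maps can be checked in $\Ks$.

Finally, let $\$$ be a complex-linear or anti-linear involution of $W$. Replacing $\lambda$ by $\$(\lambda)$ in every field symbol gives an automorphism $C_\$$ of $\Kf$, which is complex-linear or anti-linear accordingly. A theory is \emph{$\$$-Hermitian} if it is invariant under $\dagger_\$=C_\$S$. When $\$$ is complex conjugation $*$, this is Hermiticity in the ordinary sense. The \emph{quantum action} of $G$ is given by $\sigma(g)$ for $g\in\Gu$ and by $C_*\sigma(g)$ for $g\in\Gd$.

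\section{The CPT Theorem: An Overview}\label{overview}

The case of greatest physical interest is the following.

\begin{quote}
\textbf{Quantum CPT Theorem.} For the quantum action, every Hermitian, supercommutative, $\Gu$-invariant formal field theory is $G$-invariant. If $\Gu$ preserves charge, then $\Gd$ reverses it.
\end{quote}

This follows at once from invariance under strong reflections (Theorem \ref{SR}), and it will be enough to treat one strong reflection $S\sigma(r)$. We shall define a sign operator $\Theta$ in terms of a boost, and prove two things about it: $\Theta$ preserves every boost-invariant theory, and $\Theta=S\sigma(r)$ on $\Ks$.

\section{Boost Weights}\label{weights}

Since $\eta$ is indefinite and $\dim M\ge3$, there are orthogonal vectors $e_0,e_1,e_2$ with
$$\eta(e_1,e_1)=\eta(e_2,e_2)=-\eta(e_0,e_0)=\pm1.$$
Let $K$ be the boost generator that exchanges $e_0$ and $e_1$ and annihilates their orthogonal complement. In a representation of $\Gu$, a vector $v$ has \emph{weight} $k$ if $2Kv=kv$. Thus $e_0\pm e_1\in M$ has weight $\pm2$, and vectors orthogonal to $e_0$ and $e_1$ have weight $0$.

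\begin{lemma}\label{parity}
Each $V_n$ has a basis of vectors whose weights are integers congruent to $n$ modulo $2$.
\end{lemma}

This lemma and the next are proved in Appendix \ref{proofs}.

Fix bases of weight vectors for $V_0$, $V_1$ and $M$. The dual basis of $V^*$ is a complex basis of $W$; the element dual to a vector of weight $-k$ has weight $k$. Call a field symbol $\Phi^\lambda_{\xi_1\cdots\xi_m}$ \emph{basic} if $\lambda$ and the $\xi_j$ belong to these bases. Its weight is the sum of their weights. All weights in $M$ are even, so Lemma \ref{parity} turns \eqref{super} into
\begin{equation}\label{graded}
xy=(-1)^{kl}yx\quad\text{in $\Ks$, for basic symbols $x,y$ of weights $k,l$.}
\end{equation}

\subsection*{Signs}
For $k\in\ZZ$, put
$$\eps(k)=(-1)^{k(k-1)/2},$$
so that $\eps(k)=1,1,-1,-1$ for $k\equiv0,1,2,3\pmod4$. Expanding the exponent gives
\begin{equation}\label{quadratic}
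\eps(k_1+\dots+k_m)=\eps(k_1)\cdots\eps(k_m)\prod_{j<j'}(-1)^{k_jk_{j'}}.
\end{equation}

Let $r=I\exp(i\pi K)$, the exponential being taken in $\widehat L$. Then $\omega(r)$ negates $e_0$ and $e_1$ and fixes their orthogonal complement. So $r\in\Gd$, and $\Gd=\Gu r$. Evaluating \eqref{extension} at $r$ gives the following.

\begin{lemma}\label{signs}
If $v\in V$ has weight $k$, then $\rho'(r)v=\eps(-k)v$. In particular, $\rho'(G)$ preserves $V$. If $x$ is a basic symbol of weight $k$, then $\sigma(r)x=\eps(k)x$.
\end{lemma}

\begin{example}
On Dirac spinors in four dimensions, $2K=\pm\gamma^0\gamma^1$ and the weights are $\pm1$, so $\rho'(r)=-2K$. Composing with a half-turn $\pm\gamma^2\gamma^3$ in the remaining plane, we recover the usual matrix $\pm i\gamma^5$ for the total reflection of spacetime.
\end{example}

\subsection*{Interpolation}
Consider the single real boost $B=\sigma(\exp 2K)$. It multiplies a product of basic symbols of total weight $k$ by $e^k$. Such products span $\Kf$ and $\Ks$. So every element of either algebra is uniquely a finite sum $F=\sum_{k\in\ZZ}F_k$ with $BF_k=e^kF_k$. Define
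$$\Theta F=\sum_k\eps(k)F_k.$$

\begin{lemma}\label{interpolation}
Let $\DD$ be a real or complex affine subspace of $\Kf$ or $\Ks$. If $B\DD\subset\DD$, then $\Theta\DD=\DD$.
\end{lemma}

\begin{proof}
Let $F=\sum_{|k|\le N}F_k\in\DD$. The numbers $e^k$ are distinct, so there is a real polynomial $p(z)=\sum_jc_jz^j$ with $p(e^k)=\eps(k)$ for all $|k|\le N$. Then
$$\Theta F=\sum_jc_jB^jF\qquad\text{and}\qquad\sum_jc_j=p(1)=\eps(0)=1.$$
Hence $\Theta F\in\DD$. Since $\Theta^2=1$, we get $\Theta\DD=\DD$.
\end{proof}

\begin{example}
Any non-zero rapidity would do equally well. If $F$ is a component of a vector equation, only the weights $0,\pm2$ occur. Taking $B_t=\sigma(\exp tK)$ with $\cosh t=2$, we find
$$\Theta F=3F-B_tF-B_{-t}F.$$
The reflected equation is a combination of the original equation and two of its boosts.
\end{example}

\section{The Classical PT Theorem for Tensor Fields}\label{tensors}

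For tensor fields, no commutation relations are needed \citep[cf.][Theorem 1]{GT}. This case shows the method at its simplest, although the next section does not depend on it.

\begin{thm}[Classical PT Invariance for Tensors]\label{PT}
Let $V=V_0$. Then every $\sigma(\Gu)$-invariant formal field theory is $\sigma(\Gd)$-invariant.
\end{thm}

\begin{proof}
All weights are even, so \eqref{quadratic} makes $\Theta$ an automorphism of $\Kf$. It agrees with $\sigma(r)$ on basic symbols, by Lemma \ref{signs}, so $\sigma(r)=\Theta$. Now use Lemma \ref{interpolation} and $\Gd=\Gu r$.
\end{proof}

\section{Strong Reflection and CPT Invariance for Spinors}\label{spinors}

Now let $V$ be arbitrary. When odd weights occur, $\eps$ is no longer multiplicative. But the correction in \eqref{quadratic} is exactly the sign that \eqref{graded} attaches to reversing a product. This yields the two main results, Theorems 5 and 6 of \citet{GT}.

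\subsection*{Invariance}

\begin{thm}[Strong Reflection Invariance]\label{SR}
Let $\DD$ be a supercommutative, $\sigma(\Gu)$-invariant formal field theory. Then $S\sigma(g)\DD=\DD$ for every $g\in\Gd$.
\end{thm}

\begin{proof}
We work in $\Ks$. Let $x_1,\dots,x_m$ be basic symbols of weights $k_1,\dots,k_m$. Using Lemma \ref{signs}, then \eqref{graded}, then \eqref{quadratic}, we have
\begin{align*}
S\sigma(r)(x_1\cdots x_m)
&=\eps(k_1)\cdots\eps(k_m)\;x_m\cdots x_1\\
&=\eps(k_1)\cdots\eps(k_m)\prod_{j<j'}(-1)^{k_jk_{j'}}\;x_1\cdots x_m\\
&=\eps(k_1+\dots+k_m)\;x_1\cdots x_m.
\end{align*}
Thus $S\sigma(r)=\Theta$, which maps $\DD$ onto itself by Lemma \ref{interpolation}. Any $g\in\Gd$ is $g_0r$ with $g_0\in\Gu$, so $S\sigma(g)=\sigma(g_0)\Theta$ does the same.
\end{proof}

\begin{thm}[General PT/CPT Theorem]\label{CPT}
Let $\DD$ be as in Theorem \ref{SR}, and let $\$$ be a complex-linear or anti-linear involution of $W$. Then $\DD$ is invariant under $C_\$\sigma(\Gd)$ exactly when it is $\$$-Hermitian.
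\end{thm}

\begin{proof}
On $\Kf$ we have $C_\$\sigma(g)=\dagger_\$\,S\sigma(g)$. So Theorem \ref{SR} gives $C_\$\sigma(g)\DD=\dagger_\$\DD$ for every $g\in\Gd$.
\end{proof}

This deduction of Theorem \ref{CPT} from Theorem \ref{SR}, and the treatment of charge that follows, are as in \citet{GT}.

\subsection*{PT and CPT}
Taking $\$=*$ gives the invariance claimed in section \ref{overview}. To speak of charge, one supposes given a decomposition $W=W^+\oplus W^0\oplus W^-$ into complex subspaces, such that $*$ exchanges $W^+$ and $W^-$ and preserves $W^0$. Suppose that $\sigma(\Gu)$ preserves each summand. Since $\sigma(r)=\Theta$ on $W$, Lemma \ref{interpolation} shows that $\sigma(\Gd)$ also preserves each summand. So the quantum transformations $C_*\sigma(\Gd)$ exchange $W^+$ and $W^-$ and preserve $W^0$; that is, they reverse charge. This completes the proof of the Quantum CPT Theorem. The classical PT, classical CPT and quantum PT theorems of Greaves and Thomas are Theorem \ref{CPT} for other choices of $\$$.

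\begin{rem}\label{real}
The coefficients in Lemma \ref{interpolation} are real, so Theorems \ref{PT}--\ref{CPT} also hold for real affine subspaces. These need not be invariant under complex Lorentz transformations. For example, $\Hom_\RR(V_1,\RR)\subset W$ is $\Gu$-invariant, but the boost of rapidity $i\pi$ carries it to $i\Hom_\RR(V_1,\RR)$.
\end{rem}

\section{Conclusions}\label{conclusions}

Invariance under the strong reflection $S\sigma(r)$ rests on three facts:
\begin{enumerate}
\item The field symbols have a basis with integer boost weights.
\item Symbols of odd weight anti-commute, and all other pairs commute.
\item The theory is an affine space of formulae preserved by one non-trivial boost in the plane of $e_0$ and $e_1$.
\end{enumerate}
The first two identify the strong reflection with $\Theta$, and the third makes $\Theta$ a symmetry. Hermiticity then converts it into CPT.

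The third dimension of spacetime enters through Lemma \ref{parity}, which supplies (1) and identifies (2) with the spin-statistics connection. In two dimensions nothing forces weights to be integers; the counterexample of \citet[\S10]{GT} uses a field of weight $\frac12$. If one assumes (1)--(3), and takes the signs in Lemma \ref{signs} as the definition of the reflection, the same argument works there too.

\appendix

\section{Mathematical Background}\label{background}

\subsection{Groups}\label{bg-groups}
The definitions in section \ref{setup} presuppose two standard topological facts. First, for indefinite $\eta$ the group $\SO(M)$ has two components. The map that negates one positive and one negative vector of an orthonormal basis, and fixes the rest, lies outside the identity component. Second, for $\dim M\ge3$ the group $\SO(M^\CC)$ is connected, and its fundamental group has order two, generated by a full rotation in any definite plane of $M$. The lift of such a rotation joins $1$ to $\tau$ inside $\Gu$, so $\Gu$ is connected.

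\subsection{Representations}\label{bg-reps}
A finite-dimensional representation of the Lie algebra of a simply connected Lie group integrates uniquely to the group \citep[Theorem 3.27]{Warner}. The Lie algebra of $\widehat L$ is $\mathfrak{so}(M)\otimes\CC$, and $\rho^\CC$ is obtained by integrating the complex-linear extension of the derivative of $\rho$. It agrees with $\rho$ on $\Gu$ because $\Gu$ is connected.

Since $\tau$ is central, $\rho^\CC$ preserves each $V_n^\CC$. The operator equal to $i^n$ on $V_n^\CC$ therefore commutes with $\rho^\CC$, and its square is $\rho^\CC(\tau)$. Letting $I$ act by this operator, we obtain a representation of the group generated by $\widehat L$ and $I$. Its restriction to $G$ is $\rho'$.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{parity}}
Let $K'$ be the boost generator defined like $K$, with $e_2$ in place of $e_1$. Let $J$ be the rotation generator with $Je_1=e_2$ and $Je_2=-e_1$, vanishing on the orthogonal complement. Evaluating on $e_0,e_1,e_2$ shows that
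$$[K',K]=J,\qquad[K',J]=K.$$
Use the same letters for the operators by which these generators act on $V_n^\CC$. The commutation relations give, for all $z\in\CC$,
$$e^{zK'}Ke^{-zK'}=\sum_{j\ge0}\frac{z^j}{j!}(\operatorname{ad}K')^jK=K\cosh z+J\sinh z.$$
Putting $z=i\pi/2$, we see that $K$ is similar to $iJ$. Hence $e^{-2\pi iK}$ is similar to $e^{2\pi J}=\rho(\tau)=(-1)^n$, and so equals $(-1)^n$.

The exponential of a Jordan block of size greater than one is not scalar. So $K$ is diagonalisable, and each eigenvalue $\mu$ satisfies $e^{-2\pi i\mu}=(-1)^n$; that is, $2\mu$ is an integer congruent to $n$ modulo $2$. Since $K$ is a real operator and these eigenvalues are real, it is diagonalisable on $V_n$ itself. \qed

\subsection{Proof of Lemma \ref{signs}}
Let $v\in V$ have weight $k$. By Lemma \ref{parity}, $v\in V_n$, where $n\in\{0,1\}$ is the parity of $k$. So \eqref{extension} gives
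$$\rho'(r)v=i^ne^{i\pi k/2}v=i^{n+k}v.$$
For $k\equiv0,1,2,3\pmod 4$ this factor is $1,-1,-1,1$, which is $\eps(-k)$. Thus $\rho'(r)$ preserves $V$, and so does $\rho'(G)$, because $G=\Gu\cup\Gu r$.

Now let $x=\Phi^\lambda_{\xi_1\cdots\xi_m}$ be a basic symbol, where $\lambda$ has weight $l_0$ and $\xi_j$ has weight $l_j$. Since $\lambda$ is dual to a basis vector of weight $-l_0$, we have $\lambda\circ\rho'(r)^{-1}=\eps(l_0)\lambda$. Also $\omega(r)\xi_j=\eps(l_j)\xi_j$, since $\omega(r)$ fixes vectors of weight $0$ and negates those of weight $\pm2$. As $l_1,\dots,l_m$ are even, \eqref{quadratic} gives
$$\sigma(r)x=\eps(l_0)\eps(l_1)\cdots\eps(l_m)\,x=\eps(l_0+l_1+\dots+l_m)\,x,$$
and $l_0+l_1+\dots+l_m$ is the weight of $x$. \qed

\end{document}
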